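\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{$f$-vectors forcing purity force vertex decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laso\'n's theorem that a pure simplicial complex attaining the Kruskal--Katona bound is vertex decomposable. We compress the link and the deletion of a vertex and glue them back together. If either were not extremal, the result would have a superfluous face. No averaging and no estimates of shadows are needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{complex} is a finite family of finite sets closed under taking subsets. Its members with $i+1$ elements are its \emph{$i$-faces}, or faces of dimension $i$, and its maximal members are its \emph{facets}. It is \emph{pure} if its facets have equal size. The \emph{$f$-vector} lists the numbers of faces of each dimension.

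\begin{definition}
A complex, pure or not, is \emph{$d$-minimal} if no complex with the same number of $d$-faces has fewer $(d-1)$-faces. A pure $d$-dimensional complex which is $d$-minimal is called \emph{extremal}.
\end{definition}

Herzog and Hibi \cite[Theorem 2.3]{HH} showed algebraically that extremal complexes are Cohen--Macaulay over every field, and asked for a combinatorial argument. Laso\'n \cite{La} found one and obtained a stronger conclusion.

\begin{theorem}[\cite{La}, Theorem 5]\label{main}
Every extremal complex is vertex decomposable.
\end{theorem}

The purpose of this note is to simplify the proof. From \cite{La} we keep the idea of splitting at a vertex and compressing both parts. Laso\'n takes it from Hilton \cite{Hi}, and compressions of this kind go back to Clements and Lindstr\"om \cite{CL}.

The difference lies in what is compressed. Laso\'n compares the link of a vertex $x$ with the complex generated by the facets avoiding $x$. A priori neither contains the other. He therefore selects $x$ by double counting, proves two shadow estimates, distinguishes two ways in which the compressed parts may be nested, analyses the case of equality, and finally identifies the second part with the deletion of $x$. We compress the deletion itself, without knowing whether it is pure. It always contains the link, and with this containment all five steps become unnecessary. As in \cite{La}, the only outside result used is the Kruskal--Katona theorem.

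Decompositions of extremal families were also studied by Hoefel and Mermin \cite[Section 4.1]{HM}, in the language of Gotzmann ideals, and by Serra and Vena \cite{SV}. The statement of Lemma \ref{step} below can be read off from \cite[Theorem 3]{SV}, whose proof rests on a delicate inequality between sums of binomial coefficients. Our contribution is the direct argument. We first recall the notions involved.

\subsection{Vertex decomposable complexes}

The \emph{deletion} and the \emph{link} of a vertex $x$ in a complex $\Delta$ are
\[
\Delta\setminus x=\{\tau\in\Delta: x\notin\tau\},\qquad
\lk_\Delta x=\{\tau\in\Delta\setminus x:\tau\cup\{x\}\in\Delta\}.
\]
The next notion is due to Provan and Billera \cite{PB}. We use it in the same form as \cite{La}.

\begin{definition}
A pure complex is \emph{vertex decomposable} if it has at most one vertex, or if it has a vertex whose link and deletion are pure and vertex decomposable.
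\end{definition}

Call a complex \emph{complete} if, for some $k$, it consists of all sets of at most $k$ vertices. Such a complex is pure, and its links and deletions are complete. By induction, complete complexes are vertex decomposable.

\subsection{Kruskal--Katona theorem}

Sets of positive integers of a given size are listed in the \emph{squashed order}, where $A$ precedes $B$ if the largest element of their symmetric difference lies in $B$. The \emph{compression} $\Gamma^*$ of a complex $\Gamma$ is obtained by replacing, for each $i$, the $i$-faces of $\Gamma$ with equally many first $(i+1)$-element sets in this order. Clearly $\Gamma_1\subseteq\Gamma_2$ implies $\Gamma_1^*\subseteq\Gamma_2^*$.

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{KK}
The compression of a complex is a complex.
\end{theorem}

For this standard formulation see \cite[Theorem 8.32]{Zi}. It combines the two facts used in \cite{La}: initial segments have the smallest shadows, and their shadows are initial segments.

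\section{The main result}

We begin by expressing minimality in terms of facets.

\begin{lemma}\label{facet}
Let $\Gamma$ be a complex.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $d$-minimal, then it has no facet of dimension $d-1$.
\item[(b)] If $\Gamma$ is not $d$-minimal, then the last $(d-1)$-face of $\Gamma^*$ is a facet of $\Gamma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a facet could be removed.

(b) Let $\Sigma$ have as many $d$-faces as $\Gamma$ and fewer $(d-1)$-faces. The complex $\Sigma^*$ contains all $d$-faces of $\Gamma^*$, but not its last $(d-1)$-face. Hence this face lies in no $d$-face of $\Gamma^*$.
\end{proof}

\begin{lemma}\label{step}
Let $\Delta$ be extremal of dimension $d$, and let $x$ be a vertex such that $\rho\cup\{x\}\notin\Delta$ for some $(d-1)$-face $\rho$. Then $L=\lk_\Delta x$ and $D=\Delta\setminus x$ are extremal.
\end{lemma}

\begin{proof}
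We have $L\subseteq D$ and $\rho\in D\setminus L$. Thus $L^*\subseteq D^*$, and the last $(d-1)$-face $\sigma$ of $D^*$ is not in $L^*$. Using $0$ as a new vertex, form the complex
\[
\Gamma=D^*\cup\{\tau\cup\{0\}:\tau\in L^*\}.
\]
It has the same $f$-vector as $\Delta$, so it is $d$-minimal. By Lemma \ref{facet}(a) it has no facet of dimension $d-1$. We now apply Lemma \ref{facet}(b) twice.
\begin{itemize}
\item $L$ is $(d-1)$-minimal. Otherwise $L^*$ has a facet $\tau$ of dimension $d-2$, and $\tau\cup\{0\}$ is a facet of $\Gamma$ of dimension $d-1$.
\item $D$ is $d$-minimal. Otherwise $\sigma$ is a facet of $D^*$, and since $\sigma\notin L^*$, it is a facet of $\Gamma$ of dimension $d-1$.
\end{itemize}
The link $L$ is pure of dimension $d-1$ because $\Delta$ is pure. Each facet of $D$ equals $F\setminus\{x\}$ for a facet $F$ of $\Delta$, so it has dimension $d$ or $d-1$. Lemma \ref{facet}(a) rules out the latter, so $D$ is pure of dimension $d$.
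\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of vertices of an extremal complex $\Delta$. If some vertex satisfies the hypothesis of Lemma \ref{step}, then its link and deletion are extremal and have fewer vertices, so we are done. If none does, then replacing any vertex of a facet by any vertex outside it gives a facet again. Repeating such exchanges shows that $\Delta$ is complete, and hence vertex decomposable.
\end{proof}

The same reasoning shows that purity is the only obstacle to recognizing vertex decomposability from the $f$-vector.

\begin{corollary}
All complexes with a given $f$-vector are vertex decomposable if and only if all of them are pure.
\end{corollary}

\begin{proof}
Vertex decomposable complexes are pure by definition. Conversely, suppose all complexes with the given $f$-vector are pure, and let $\Delta$ be one of them, of dimension $d\geq 0$. Then $\Delta^*$ is pure, so $\Delta$ is $d$-minimal by Lemma \ref{facet}(b), and Theorem \ref{main} applies.
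\end{proof}

Finally, the condition on $x$ in Lemma \ref{step} cannot be dropped.

\begin{example}
The graph with edges $12,13,23,14$ is extremal, as four edges need four vertices. The vertices $2,3,4$ satisfy the hypothesis of Lemma \ref{step}. The vertex $1$ does not, and its deletion is not pure.
\end{example}

\end{document}
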